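\documentclass[12pt,a4paper,DIV12]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[british]{babel}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\av}[1]{\left\langle #1 \right\rangle_{L}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\title{Exact width of a rough interface\\ in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The squared width $w^2$ of a rough interface in two dimensions grows linearly
with its length $L$. For periodic boundary conditions the slope has been derived
in the capillary wave approximation, and the constant term has been left as a fit
parameter. We calculate $w^2$ in the Ising model at every temperature below
$T_c$, to all orders in $1/L$ and with a proven bound on the remainder. The
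expansion begins with
$w^2 = L/(12\sinh\sigma) - \cosh\sigma/(8\sinh^2\sigma) - 1/24 + O(1/L)$,
where $\sigma$ is the interface tension. It is consistent with published Monte
Carlo data without any adjustable parameter.
\end{abstract}
\vspace{5mm}
%
\section{Introduction}

An interface between two coexisting phases is rough if its long-wavelength
fluctuations cause its width $w$ to grow without bound with its extent $L$. The
usual description is the capillary wave approximation \cite{BLS,Weeks}, in which
the interface is a sharp surface with Gaussian height fluctuations. In three
dimensions it gives
\begin{equation}
w^2 = \frac{1}{2\pi\sigma} \ln L + \text{const.} \qquad (d=3),
\end{equation}
where $\sigma$ is the interface tension in units of $kT$. The approximation does
not predict the constant, which depends on a cutoff for short waves. For that
one needs a more microscopic calculation, such as the one-loop field theory of
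Ref.~\cite{Koepf}.

In two dimensions the interface is a line, and the Ising model on the square
lattice offers the possibility of an exact treatment. At inverse temperature
$\beta > \beta_c$ the tension \cite{Onsager} and the stiffness \cite{FFW} of an
interface along a lattice axis are
\begin{equation}
\sigma = 2\beta + \ln\tanh\beta, \qquad \Gamma = \sinh\sigma ,
\end{equation}
and the correlation length is $\xi = 1/(2\sigma)$. Most of what is known concerns
an interface whose ends are pinned by fixed boundary spins. It is rough
\cite{Gallavotti,AbrahamReed}, its squared width is proportional to $L/\Gamma$
\cite{Abraham,FFW}, and after rescaling it converges to a Brownian bridge
\cite{GreenbergIoffe}. In the scaling region Delfino, Viti, Squarcini and Tinti
\cite{DelfinoViti,DelfinoSquarcini,SquarciniTinti} have obtained its profile and
its correlations, including subleading corrections, from the form factors of a
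single kink.

Simulations often use instead an $L \times M$ lattice which is periodic along the
interface and antiperiodic across it. The interface then closes on itself and is
free to move. For this geometry M\"unster and Ca\~nizares Guerrero \cite{MC}
found
\begin{equation}
\label{eq:old}
w^2 = \frac{L}{12\sigma} - \frac{c\,\xi}{\pi\sigma} + O(1/L)
\end{equation}
by summing capillary waves up to a wave number $1/(c\,\xi)$. They supported the
slope by one-loop field theory and by a simulation, and estimated from their data
that the free parameter $c$ is near 1. The factor $1/12$ is that of a closed
random walk \cite{Foltin}. Since the stiffness governs the finite-size behaviour
of rough interfaces \cite{Privman}, one expects $\Gamma$ to replace $\sigma$ away
from the critical point. We know of no derivation of the width in this geometry
from the Ising model itself, and of no calculation of the constant or of any
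higher term.

%
\section{Exact Results for the Interface Width}

To obtain these terms we first express the width through spin correlations. The
spins satisfy $s_{x+L,y} = s_{x,y}$ and $s_{x,y+M} = -s_{x,y}$ with
$L, M \geq 3$, and we write $G(x,y) = \langle s_{0,0}\, s_{x,y} \rangle$. From
the infinite lattice we need the spontaneous magnetisation
$v = (1 - \sinh^{-4} 2\beta)^{1/8}$, the connected correlation function
$G_c(x,y)$ of a pure phase, and its sum $\chi = \sum_{x,y} G_c(x,y)$. The
normalised gradient $g_{x,y} = (s_{x,y+1} - s_{x,y})/(2v)$ has the
autocorrelation
\begin{equation}
\label{eq:rho}
\rho(x,y) = \sum_{y'=1}^{M} \langle g_{0,y'}\, g_{x,y'+y} \rangle
= - \frac{M}{4v^2}\, \Delta G(x,y),
\end{equation}
where $\Delta$ is the second difference in $y$. We define
\begin{equation}
\label{eq:def}
C(x) = \sum_{|y| < M/2} y^2 \rho(x,y), \qquad
w^2 = \frac{1}{2L} \sum_{x=0}^{L-1} C(x) + \frac{M\chi}{4v^2L} .
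\end{equation}

For a sharp line $y = h_x$ between the values $\pm v$, with excursions smaller
than $M/2$, $\rho$ is the distribution of $h_x - h_0$. Then
$C(x) = \langle (h_x - h_0)^2 \rangle$, and the first term of $w^2$ is the mean
square height with the zero mode removed, which is the quantity calculated in
Eq.~(\ref{eq:old}). In general, the variance of a distribution is half the mean
square distance of two independent samples. The first term is therefore a
translation invariant form of the usual second moment of the derivative of the
profile, taken about the centre of each configuration \cite{HasenbuschPinn}. The
last term cancels the contribution of the bulk, which is found by inserting $G_c$
for $G$ in Eq.~(\ref{eq:rho}). If $M/L \to 0$, it does not affect the constant
term.

We use the symmetric transfer matrix acting on columns of $M$ spins. The
following facts are proved in Ref.~\cite{IL}, Section~2 and Theorem~6.1. The
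spectrum goes back to Kaufman \cite{Kaufman}, and the matrix elements were
conjectured in Ref.~\cite{BL} and first proved in Ref.~\cite{Gehlen}. Let
$Q_+$ and $Q_-$ be the sets of $M$ momenta with $e^{iMq} = -1$ and $e^{iMq} = 1$,
respectively, and let
\begin{equation}
\cosh\gamma_q = \cosh\sigma + 1 - \cos q, \quad \gamma_q > 0, \qquad
t(p,q) = \frac{\sin\frac{p-q}{2}}{\sinh\frac{\gamma_p+\gamma_q}{2}} .
\end{equation}
For antiperiodic boundary conditions an orthonormal eigenbasis is labelled by the
subsets $\bq$ of $Q_+$ or of $Q_-$ with an odd number of elements, called kinks.
Up to a common factor the eigenvalues are
\begin{equation}
\lambda_{\bq} = \Lambda_\pm\, e^{-\sum_j \gamma_{q_j}}, \qquad
\ln\Lambda_\pm = \frac12 \sum_{q \in Q_\pm} \gamma_q .
\end{equation}
The spin operator only connects states from different sets. For
$\bp \subset Q_+$ and $\bq \subset Q_-$,
\begin{equation}
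\label{eq:ff}
|\langle \bp | s_0 | \bq \rangle|^2 = v^2 \zeta
\prod_i \frac{e^{\nu(p_i)}}{M \sinh\gamma_{p_i}}
\prod_j \frac{e^{-\nu(q_j)}}{M \sinh\gamma_{q_j}}\;
\frac{\prod_{i<k} t(p_i,p_k)^2 \prod_{j<k} t(q_j,q_k)^2}{\prod_{i,j} t(p_i,q_j)^2},
\end{equation}
where
\begin{equation}
\nu(q) = \Big( \sum_{p \in Q_+} - \sum_{p \in Q_-} \Big)
\ln\sinh\frac{\gamma_p+\gamma_q}{2}, \qquad
4 \ln\zeta = \Big( \sum_{q \in Q_-} - \sum_{q \in Q_+} \Big) \nu(q).
\end{equation}
With $Z = \sum_{\bp} \lambda_{\bp}^L$ one has for $0 \leq x \leq L$
\begin{equation}
\label{eq:spec}
G(x,y) = \frac1Z \sum_{\bp,\bq} \lambda_{\bp}^{L-x} \lambda_{\bq}^{x}\,
|\langle \bp | s_0 | \bq \rangle|^2\, e^{i (\sum_j q_j - \sum_i p_i) y}.
\end{equation}

There is a single interface which fits into the system if $M$ is much larger than
$\sqrt{L}$ but not exponentially large. Accordingly we put
\begin{equation}
\ell = \min(L, M^2/L) \leq M
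\end{equation}
and call a quantity \emph{negligible} if it is bounded by
$(LM)^K e^{-\alpha\ell}$, uniformly for $0 \leq x \leq L$ and
$|y| \leq M/2 + 1$. Here and below $K$ and $\alpha$ are positive constants which
depend only on $\beta$ and may change from line to line. The sign $\simeq$ means
equality up to a negligible term. A negligible error in $G$ produces a negligible
error in $C$ and $w^2$. We may assume any given negligible quantity to be small.
Otherwise our final estimates hold trivially with a larger $K$, because all terms
in them are bounded by a power of $LM$.

The estimates rest on analyticity in the momenta. For real $q$ we have
$\sinh^2(\gamma_q/2) = \sinh^2(\sigma/2) + \sin^2(q/2)$. Hence
$\gamma_q \geq \sigma$ and
\begin{equation}
\sinh\frac{\gamma_p+\gamma_q}{2}
\geq \sinh\frac{\gamma_p}{2} + \sinh\frac{\gamma_q}{2}
> \Big|\sin\frac{p}{2}\Big| + \Big|\sin\frac{q}{2}\Big|
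\geq \Big|\sin\frac{p-q}{2}\Big| .
\end{equation}
By compactness and Taylor's theorem there are $\epsilon, K_0 > 0$ such that
$\gamma$ is analytic on the strip $|\IM q| \leq \epsilon$, and on this strip
\begin{equation}
\label{eq:strip}
|t(p,q)| \leq 1, \qquad \RE\gamma_q \geq \tfrac56 \sigma, \qquad
\RE\gamma_q \geq \sigma - K_0 (\IM q)^2 .
\end{equation}
If $f$ is periodic and analytic for $|\IM q| \leq \eta$, its Fourier coefficients
obey
\begin{equation}
\label{eq:poisson}
|f_n| \leq e^{-\eta|n|} \sup |f|, \qquad
\frac1M \sum_{q \in Q_\pm} f(q) = \sum_{j \in \mathbf{Z}} (\mp1)^j f_{jM} .
\end{equation}
Taking $\eta = \epsilon$ shows that $\nu$, $\ln\zeta$ and
$\ln(\Lambda_+/\Lambda_-)$ are negligible. For functions containing
$e^{-L\gamma}$ we shall take $\eta = \alpha_0 \ell/M$ with
$\alpha_0 = \min\big(\epsilon/2, 1/(8K_0)\big)$. Then $e^{-\eta M}$ is negligible
and $K_0 L \eta^2 \leq \eta M/8$. We introduce the average
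\begin{equation}
\label{eq:av}
\av{f} = \frac{1}{N_L} \int_{-\pi}^{\pi} \frac{dp}{2\pi}\, e^{-L\gamma_p} f(p),
\qquad
N_L = \int_{-\pi}^{\pi} \frac{dp}{2\pi}\, e^{-L\gamma_p}
\geq \frac{e^{-\sigma L}}{K\sqrt{L}} ,
\end{equation}
and note that
\begin{equation}
\label{eq:weight}
N_L^{-1} \big| e^{-(L-x)\gamma_p - x\gamma_q} \big| \leq K \sqrt{L}\, e^{\eta M/8}
\qquad \text{for} \quad |\IM p|, |\IM q| \leq \eta .
\end{equation}

We split the sum (\ref{eq:spec}) as $G = G_{11} + G_{1m} + G_{m1} + G_{mm}$,
according to whether $\bp$ and $\bq$ contain one kink or more. Reversing all
momenta shows that each part is even in $y$, so that
$G_{m1}(x,y) = G_{1m}(L-x,y)$. Since
$\sum_{q \in Q_\pm} e^{-L\gamma_q} \leq M e^{-\sigma L}$, the states with three
or more kinks make up a fraction at most $(Me^{-\sigma L})^2$ of $Z$. The same
bound holds for $|G_{mm}|$, because
\begin{equation}
\lambda_{\bp}^{L-x} \lambda_{\bq}^{x}
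\leq \frac{L-x}{L} \lambda_{\bp}^L + \frac{x}{L} \lambda_{\bq}^L, \qquad
\sum_{\bq} |\langle \bp | s_0 | \bq \rangle|^2 = 1 .
\end{equation}
Thus $G_{mm}$ is negligible. Furthermore, the moduli of all terms in
Eq.~(\ref{eq:spec}) add up to $G(x,0) \leq 1$. We may therefore multiply each
term by a factor which is uniformly $\simeq 1$. As a state has at most $M$ kinks,
this allows us to set $\nu = 0$, $\zeta = 1$ and $\Lambda_\pm = 1$. By
Eqs.~(\ref{eq:poisson}) and (\ref{eq:weight}) it also allows us to set
$Z = 2MN_L$.

Consider first $G_{11}$. From now on $p$ runs through both sets, and the momenta
$q$ through the set not containing $p$. The operator $\Delta$ produces a factor
$-4\sin^2\frac{q-p}{2}$, which cancels the pole of Eq.~(\ref{eq:ff}). The
contribution to $\rho$ is
\begin{equation}
\rho_{11}(x,y) \simeq \frac{1}{2 N_L M^2} \sum_{p,q}
A(p,q)\, e^{-(L-x)\gamma_p - x\gamma_q}\, e^{i(q-p)y}
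\end{equation}
with
\begin{equation}
A(p,q) = \frac{\sinh^2\frac{\gamma_p+\gamma_q}{2}}{\sinh\gamma_p \sinh\gamma_q}
= 1 + \frac{\sinh^2\frac{\gamma_p-\gamma_q}{2}}{\sinh\gamma_p \sinh\gamma_q} .
\end{equation}
By Eq.~(\ref{eq:weight}) the Fourier coefficients $a(n,n')$ of
$A\, e^{-(L-x)\gamma_p - x\gamma_q}/N_L$ are bounded by
$K\sqrt{L}\, e^{\eta M/8 - \eta(|n|+|n'|)}$. Those with $|n| + |n'| \geq M/2$ are
therefore negligible in total, also when weighted with $n^2$. Hence we may
replace the sums over $p$ and $q$ by integrals, and then extend the sum over $y$
in Eq.~(\ref{eq:def}) to all integers. The Fourier transform of $\rho_{11}$ with
respect to $y$ becomes
\begin{equation}
\begin{split}
\Phi(k) &= \av{A(p,p+k)\, e^{-x(\gamma_{p+k} - \gamma_p)}} \\
&= 1 + \frac{k^2}{2}
\av{\frac{\gamma'^2}{2\sinh^2\gamma} - x\gamma'' + x^2\gamma'^2} + O(k^3),
\end{split}
\end{equation}
and the second moment is $-\Phi''(0)$. An integration by parts gives
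$\av{\gamma''} = L \av{\gamma'^2}$, so that the contribution to $C$ is
\begin{equation}
\label{eq:C11}
C_{11}(x) \simeq x(L-x) \av{\gamma'^2}
- \frac12 \av{\frac{\gamma'^2}{\sinh^2\gamma}} .
\end{equation}

The part $G_{1m}$ contains the bulk fluctuations and their interaction with the
interface. Let $0 \leq y \leq M/2+1$. Since $t(q,q) = 0$, the kink momenta can be
summed independently, and
\begin{equation}
G_{1m}(x,y) \simeq \frac{v^2}{2M^2N_L} \sum_p e^{-L\gamma_p} B(p), \qquad
B(p) = \frac{e^{x\gamma_p - ipy}}{\sinh\gamma_p} \sum_{n=3,5,\ldots}
\frac{\mathcal{S}_1 \cdots \mathcal{S}_n\, \phi_n}{n!} .
\end{equation}
Here
\begin{equation}
\phi_n = \prod_{j=1}^n \psi(q_j) \prod_{j<k} t(q_j,q_k)^2, \qquad
\psi(q) = \frac{\sinh^2\frac{\gamma_p+\gamma_q}{2}}{\sinh\gamma_q}\,
e^{-x\gamma_q + iqy},
\end{equation}
and $\mathcal{S}_j$ is the functional
$\mathcal{S}\phi = M^{-1} \sum_q \phi(q)/\sin^2\frac{q-p}{2}$, acting on the
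variable $q_j$. The function $\phi_n$ is periodic and analytic on the strip in
each variable.

We convert the sums into contour integrals, as is done for thermal correlation
functions in integrable field theories \cite{EsslerKonik,PozsgayTakacs}. The
function $F(q) = 1/(1 + e^{iM(q-p)})$ has poles with residue $i/M$ at the points
to be summed over, and $F(q) = \frac12 - \frac{i}{4} M (q-p) + \ldots$ near $p$.
Let $\int_\pm$ denote the integral over one period of the line
$\IM q = \pm\epsilon$. The residue theorem gives
$\mathcal{S} = \mathcal{I} + \mathcal{R} + \mathcal{E}$ with
\begin{gather}
\mathcal{I}\phi = \int_+ \frac{dq}{2\pi} \frac{\phi(q)}{\sin^2\frac{q-p}{2}},
\qquad
\mathcal{R}\phi = M\phi(p) + 2i\phi'(p), \\
\mathcal{E}\phi
= \int_+ \frac{dq}{2\pi} \frac{(F(q)-1)\,\phi(q)}{\sin^2\frac{q-p}{2}}
- \int_- \frac{dq}{2\pi} \frac{F(q)\,\phi(q)}{\sin^2\frac{q-p}{2}} .
\end{gather}
The essential observation is that $\mathcal{R}$ can act at most twice. A product
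of $r$ such factors takes at most $r$ derivatives at $q_1 = \ldots = q_r = p$,
where $\phi_n$ vanishes to order $r(r-1)$. For $r \geq 3$ the result is zero.

We can now discard $\mathcal{E}$. The factors $F-1$ and $F$ in it are
$O(e^{-\epsilon M})$ on their respective lines. We estimate $\mathcal{R}$ by
Cauchy's formula on a circle of radius $1/M$. By Eq.~(\ref{eq:strip}), each
variable then contributes at most $K e^{-5\sigma x/6}$, multiplied by $1$, $M$ or
$e^{-\epsilon M/2}$ if it is acted on by $\mathcal{I}$, $\mathcal{R}$ or
$\mathcal{E}$, respectively. The sum over $n \geq 3$ converges owing to the
factor $1/n!$. All terms of $B(p)$ containing $\mathcal{E}$ are together bounded
by $K M^2 e^{-\epsilon M/2} e^{x(\gamma_p - 5\sigma/2)}$. Their contribution to
$G_{1m}$ is negligible, since
$e^{-(L-x)\gamma_p - 5\sigma x/2} \leq K\sqrt{L}\, N_L$.

The remaining terms are expressed by the integrals
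\begin{equation}
\label{eq:Xi}
\Xi_n[f] = \frac{1}{n!} \int_+ \prod_{j=1}^n
\frac{dq_j}{2\pi} \frac{e^{-x\gamma_{q_j} + iq_jy}}{\sinh\gamma_{q_j}}\;
f(q_1,\ldots,q_n) \prod_{j<k} t(q_j,q_k)^2 .
\end{equation}
In this notation the known form factor series for the bulk
\cite{PalmerTracy,Yamada,BL} reads, after a shift of the contours,
\begin{equation}
\label{eq:Gc}
G_c(x,y) = v^2 \sum_{n=2,4,\ldots} \Xi_n[1] \qquad (x,y \geq 0).
\end{equation}
Write $t_j = t(p,q_j)$. The term of $B(p)$ without $\mathcal{R}$ gives
$\Xi_n[\prod_j t_j^{-2}]$ times the prefactor of $B(p)$. For one factor
$\mathcal{R}$ we use
\begin{equation}
\psi(p) = e^{-x\gamma_p + ipy} \sinh\gamma_p, \qquad
\psi'(p)/\psi(p) = iy - x\gamma_p' .
\end{equation}
The prefactor and all poles $t_j^{-2}$ cancel, and what remains is
\begin{equation}
\Xi_{n-1}\Big[ M - 2y - 2ix\gamma_p' + 4i \sum_j \partial_p \ln t_j \Big] .
\end{equation}
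The term with $\gamma_p'$ is odd in $p$ and drops out of the sum over $p$. For
two factors $\mathcal{R}$ only $-4\,\partial_{q_1}\partial_{q_2}$ acting on
$t(q_1,q_2)^2$ survives, with the result $2/\sinh^2\gamma_p$. Each of the other
variables carries $t_j^{-2} t_j^4$, and the combinatorial factor is
$1/(2\,(n-2)!)$. Altogether $B(p)$ can be replaced by
$M G_c(x,y)/v^2 + d(x,y;p)$, where
\begin{equation}
\label{eq:d}
\begin{split}
d(x,y;p) ={}& \frac{e^{x\gamma_p - ipy}}{\sinh\gamma_p}
\sum_{n=3,5,\ldots} \Xi_n\Big[ \prod_j t_j^{-2} \Big]
+ \frac{e^{-x\gamma_p + ipy}}{\sinh\gamma_p}
\sum_{n=1,3,\ldots} \Xi_n\Big[ \prod_j t_j^{2} \Big] \\
&+ \sum_{n=2,4,\ldots} \Xi_n\Big[ 4i \sum_j \partial_p \ln t_j - 2y \Big]
\end{split}
\end{equation}
depends neither on $L$ nor on $M$.

The function $d$ is periodic and analytic in $p$ for $|\IM p| \leq \epsilon/2$.
Applying Eq.~(\ref{eq:strip}) term by term, we find on this strip, for all
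$x,y \geq 0$,
\begin{equation}
\label{eq:dbound}
|d(x,y;p)| \leq K (1+y)\, e^{x(\RE\gamma_p - 5\sigma/2) - \epsilon y/2},
\qquad
|G_c(x,y)| \leq K e^{-5\sigma x/3 - 2\epsilon y} .
\end{equation}
For $|\IM p| \leq \eta$ and $x \leq L$ the function $e^{-L\gamma_p} d/N_L$ is
consequently bounded by $1+y$ times the right-hand side of Eq.~(\ref{eq:weight}).
By Eq.~(\ref{eq:poisson}) the sum over $p$ can again be replaced by an integral:
\begin{equation}
G_{1m}(x,y) \simeq H(x,y), \qquad
H(x,y) = G_c(x,y) + \frac{v^2}{M} \av{d(x,|y|;p)} .
\end{equation}
For $0 \leq x \leq L$ the last average is bounded by
$K\sqrt{L}\,(1+|y|)\, e^{-3\sigma x/2 - \epsilon|y|/2}$. We may thus extend the
sum over $y$ to all integers and use $\sum_y y^2 \Delta H = 2 \sum_y H$. This
leads to
\begin{equation}
\label{eq:C}
C(x) \simeq C_{11}(x)
- \frac{M}{2v^2} \sum_{y \in \mathbf{Z}} \big[ H(x,y) + H(L-x,y) \big] .
\end{equation}

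It remains to sum over $x$. By Eq.~(\ref{eq:dbound}) the series
\begin{equation}
\label{eq:D}
D(p) = \sum_{x,y \in \mathbf{Z}} d(|x|,|y|;p)
\end{equation}
converges uniformly for real $p$ with $\gamma_p \leq 2\sigma$ and is analytic near
$p=0$. For $\gamma_p > 2\sigma$ we set $D(p) = 0$. These momenta are negligible
in $H$, because for them $e^{-(L-x)\gamma_p - 5\sigma x/2} \leq e^{-2\sigma L}$.
For the other momenta the terms with $|x| \geq L$ in Eq.~(\ref{eq:D}) are
negligible, as they are in $\chi$. Therefore
\begin{equation}
\sum_{x=0}^{L-1} \sum_{y \in \mathbf{Z}} \big[ H(x,y) + H(L-x,y) \big]
\simeq \chi + \frac{v^2}{M} \av{D} .
\end{equation}
The term $\chi$ cancels against the bulk term in Eq.~(\ref{eq:def}), and
$\sum_x x(L-x) = (L^3-L)/6$. This proves our main result: \emph{for every
$\beta > \beta_c$ there are constants $K, \alpha > 0$ such that for all
$L, M \geq 3$}
\begin{equation}
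\label{eq:main}
\begin{gathered}
w^2 = \frac{L^2-1}{12} \av{\gamma'^2}
- \frac14 \av{\frac{\gamma'^2}{\sinh^2\gamma}}
- \frac{1}{4L} \av{D} + R, \\
|R| \leq (LM)^K e^{-\alpha \min(L,\, M^2/L)} .
\end{gathered}
\end{equation}
The three explicit terms are independent of $M$. If $M$ is proportional to $L$,
the remainder is exponentially small. In the whole range
$L^{1/2+\delta} \leq M \leq L^{1/\delta}$, with any fixed $\delta > 0$, it
vanishes faster than every power of $L$.

The averages are Laplace integrals with a single non-degenerate maximum at $p=0$
and integrands analytic there. Hence $w^2$ has in this range a complete
asymptotic series in $1/L$, whose coefficients are determined by the Taylor
coefficients of $\gamma$ and $D$. To find the first ones we take
$u = \gamma_p - \sigma$ as integration variable. From
$\gamma' = \sin p/\sinh\gamma$ one obtains
$\gamma'^2 = (2u/\Gamma) \exp(f_1 u + f_2 u^2 + \ldots)$ with
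\begin{equation}
f_1 = -\frac32 \coth\sigma - \frac{\Gamma}{2}, \qquad
f_2 = -\frac56 + \frac78 \coth^2\sigma - \frac{\cosh\sigma}{4}
- \frac{\Gamma^2}{8} .
\end{equation}
Integrating term by term gives
\begin{equation}
\label{eq:watson}
\av{\gamma'^2}
= \frac{\int du\, e^{-Lu}\, |\gamma'|}{\int du\, e^{-Lu}\, |\gamma'|^{-1}}
= \frac{1}{\Gamma L} \Big[ 1 + \frac{f_1}{L}
+ \frac{18 f_2 + 5 f_1^2}{8L^2} + O(L^{-3}) \Big] .
\end{equation}
The other two averages are $1/(\Gamma^3 L) + O(L^{-2})$ and $D(0) + O(1/L)$. We
conclude that
\begin{equation}
\label{eq:series}
w^2 = \frac{L}{12\sinh\sigma} - \frac{\cosh\sigma}{8\sinh^2\sigma} - \frac{1}{24}
+ \frac{b_1}{L} + O(L^{-2}),
\end{equation}
with
\begin{equation}
b_1 = \frac{1}{32\,\Gamma^3} + \frac{4 + 3\cosh\sigma - \Gamma^2}{96\,\Gamma}
- \frac{D(0)}{4} .
\end{equation}
States with several kinks first enter at order $1/L$. They do so through the
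convergent series $D(0)$, which is a lattice counterpart of the second order
correction to the kink mass in a magnetic field \cite{FZ,Rutkevich}.

The slope in Eq.~(\ref{eq:series}) reduces to that of Eq.~(\ref{eq:old}) as
$\sigma \to 0$, and is smaller at every temperature below $T_c$. The constant
term behaves as $-1/(8\sigma^2) + O(1) = -\xi^2/2 + O(1)$. Near the critical
point the free parameter of Eq.~(\ref{eq:old}) is therefore
\begin{equation}
\label{eq:c}
c = \frac{\pi}{4} .
\end{equation}

The origin of the constant is not, however, a cutoff for short waves. According
to Eqs.~(\ref{eq:C11}) and (\ref{eq:C}) the height correlation is
\begin{equation}
\label{eq:parabola}
C(x) \simeq \frac{x(L-x)}{\Gamma_L L}
- \frac12 \av{\frac{\gamma'^2}{\sinh^2\gamma}}
+ O\Big( (M + \sqrt{L})\, e^{-\frac32 \sigma \min(x, L-x)} \Big),
\end{equation}
where
\begin{equation}
\Gamma_L = \frac{1}{L \av{\gamma'^2}}
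= \Gamma + \frac{3\cosh\sigma + \Gamma^2}{2L} + O(L^{-2}) .
\end{equation}
A cutoff would lower $C(x)$ at large distances by the $L$-independent amount
$2c\,\xi/(\pi\sigma)$, whereas the offset in Eq.~(\ref{eq:parabola}) vanishes
like $1/L$. The long waves have the variance of a Gaussian line with a
size-dependent stiffness $\Gamma_L$, and the whole constant in
Eq.~(\ref{eq:series}) arises from expanding $L/(12\,\Gamma_L)$. Corrections of a
similar kind are known for the width of confining strings in higher dimensions
\cite{GPW}.

As an independent test, all three terms of Eq.~(\ref{eq:main}) can be compared
with the low-temperature expansion in $z = e^{-2\beta}$ at fixed large $L$ and
$M$. Through order $z^4$ there are two kinds of configurations. The first are
lines without overhangs, with a weight $z$ for each vertical bond. For them
$C(x)$ equals the first term of Eq.~(\ref{eq:C11}), with $e^{-\gamma_p}$ replaced
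by $\sum_n z^{|n|} e^{ipn}$. The two functions $\gamma_p'$ agree through order
$z^3$, so these lines reproduce the first term of Eq.~(\ref{eq:main}). The second
kind is a straight interface with one reversed spin on one of the $L(M-2)$ sites
not adjacent to it. The cross terms between the gradients at the interface and at
this spin telescope and contribute $-2z^4$ to $w^2$. The spin by itself
contributes $-(M-2)z^4/L$. Adding the bulk term with $\chi = 4z^4$, we get
$-2z^4 + 2z^4/L$. On the other hand, to this order
$\av{\gamma'^2/\sinh^2\gamma} = 8z^4$, and the three sums in Eq.~(\ref{eq:d})
contribute $0$, $8z^4$ and $-16z^4$ to $\av{D}$. The second and third terms of
Eq.~(\ref{eq:main}) thus also give $-2z^4 + 2z^4/L$.

%
\section{Comparison with Monte Carlo Simulation}

We have not performed simulations, but the result can be compared with the data
of Ref.~\cite{MC}. They were taken at $\beta = 0.46905$ on lattices with $M = 100$
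and $L$ between 40 and 200. The linear fit reported there is
\begin{equation}
w^2 = (0.78 \pm 0.03)\, L - (11 \pm 4) .
\end{equation}
At this temperature $\sigma = 0.1113$ and $\Gamma = 0.1115$, and
Eq.~(\ref{eq:series}) becomes
\begin{equation}
w^2 = 0.747\, L - 10.2 + O(1/L) .
\end{equation}
The slope agrees within about one standard deviation, and the intercept lies well
inside the quoted error.

This is a consistency check rather than a precision test. The simulation centres
each configuration by shifting the boundary, so that its estimator is not
identical with Eq.~(\ref{eq:def}), and the fit contains neither a bulk term nor a
term in $1/L$. Moreover, $\sigma$ and $\Gamma$ differ by only $0.2\,\%$ at this
temperature. At $\beta = 0.7$ the slopes of Eqs.~(\ref{eq:old}) and
(\ref{eq:series}) are $0.0930$ and $0.0816$, and would be easy to distinguish.

%
\section{Conclusion}

The width of a closed interface in the two-dimensional Ising model can be
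calculated without a cutoff and without assuming Gaussian fluctuations. At every
temperature below $T_c$ we have determined it to all orders in $1/L$. The slope
is $1/(12\sinh\sigma)$. The constant term is elementary and stems from the size
dependence of the stiffness, and near the critical point it fixes the parameter
of the capillary wave formula at $c = \pi/4$. Our error bounds hold at fixed
temperature, so that this value refers to taking $L \to \infty$ before
$T \to T_c$. Bounds which are uniform in the scaling limit, and a closed form for
$D(0)$, remain to be found.

%
\begin{thebibliography}{99}
\bibitem{BLS}
F.~P.~Buff, R.~A.~Lovett and F.~H.~Stillinger: Interfacial density profile for
fluids in the critical region. Phys. Rev. Lett. \textbf{15}, 621 (1965)
\bibitem{Weeks}
J.~D.~Weeks: Structure and thermodynamics of the liquid-vapor interface.
J. Chem. Phys. \textbf{67}, 3106 (1977)
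\bibitem{Koepf}
M.~H.~K\"opf and G.~M\"unster: Interfacial roughening in field theory.
J. Stat. Phys. \textbf{132}, 417 (2008)
\bibitem{Onsager}
L.~Onsager: Crystal statistics I. Phys. Rev. \textbf{65}, 117 (1944)
\bibitem{FFW}
M.~P.~A.~Fisher, D.~S.~Fisher and J.~D.~Weeks: Agreement of capillary-wave theory
with exact results for the interface profile of the two-dimensional Ising model.
Phys. Rev. Lett. \textbf{48}, 368 (1982)
\bibitem{Gallavotti}
G.~Gallavotti: The phase separation line in the two-dimensional Ising model.
Commun. Math. Phys. \textbf{27}, 103 (1972)
\bibitem{AbrahamReed}
D.~B.~Abraham and P.~Reed: Phase separation in the two-dimensional Ising
ferromagnet. Phys. Rev. Lett. \textbf{33}, 377 (1974)
\bibitem{Abraham}
D.~B.~Abraham: Capillary waves and surface tension: an exactly solvable model.
Phys. Rev. Lett. \textbf{47}, 545 (1981)
\bibitem{GreenbergIoffe}
L.~Greenberg and D.~Ioffe: On an invariance principle for phase separation lines.
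Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{41}, 871 (2005)
\bibitem{DelfinoViti}
G.~Delfino and J.~Viti: Phase separation and interface structure in two
dimensions from field theory. J. Stat. Mech. P10009 (2012)
\bibitem{DelfinoSquarcini}
G.~Delfino and A.~Squarcini: Long range correlations generated by phase
separation. Exact results from field theory. JHEP \textbf{11}, 119 (2016),
arXiv:1607.01275
\bibitem{SquarciniTinti}
A.~Squarcini and A.~Tinti: Correlations and structure of interfaces in the Ising
model. Theory and numerics. arXiv:2104.06660 (2021)
\bibitem{MC}
G.~M\"unster and M.~Ca\~nizares Guerrero: Interface roughening in two dimensions.
J. Stat. Phys. \textbf{182}, 61 (2021), arXiv:2004.13807
\bibitem{Foltin}
G.~Foltin, K.~Oerding, Z.~R\'acz, R.~L.~Workman and R.~K.~P.~Zia: Width
distribution for random-walk interfaces. Phys. Rev. E \textbf{50}, R639 (1994)
\bibitem{Privman}
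V.~Privman: Fluctuating interfaces, surface stiffness, and finite-size effects.
Phys. Rev. Lett. \textbf{61}, 183 (1988)
\bibitem{HasenbuschPinn}
M.~Hasenbusch and K.~Pinn: Surface tension, surface stiffness, and surface width
of the 3-dimensional Ising model on a cubic lattice. Physica A \textbf{192}, 342
(1993), arXiv:hep-lat/9209013
\bibitem{IL}
N.~Iorgov and O.~Lisovyy: Ising correlations and elliptic determinants.
J. Stat. Phys. \textbf{143}, 33 (2011), arXiv:1012.2856
\bibitem{Kaufman}
B.~Kaufman: Crystal statistics II. Phys. Rev. \textbf{76}, 1232 (1949)
\bibitem{BL}
A.~I.~Bugrij and O.~Lisovyy: Spin matrix elements in 2D Ising model on the finite
lattice. Phys. Lett. A \textbf{319}, 390 (2003), arXiv:0708.3625
\bibitem{Gehlen}
G.~von Gehlen, N.~Iorgov, S.~Pakuliak, V.~Shadura and Yu.~Tykhyy: Form-factors in
the Baxter-Bazhanov-Stroganov model II: Ising model on the finite lattice.
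J. Phys. A \textbf{41}, 095003 (2008), arXiv:0711.0457
\bibitem{EsslerKonik}
F.~H.~L.~Essler and R.~M.~Konik: Finite-temperature dynamical correlations in
massive integrable quantum field theories. J. Stat. Mech. P09018 (2009)
\bibitem{PozsgayTakacs}
B.~Pozsgay and G.~Tak\'acs: Form factor expansion for thermal correlators.
J. Stat. Mech. P11012 (2010)
\bibitem{PalmerTracy}
J.~Palmer and C.~A.~Tracy: Two-dimensional Ising correlations: convergence of the
scaling limit. Adv. Appl. Math. \textbf{2}, 329 (1981)
\bibitem{Yamada}
K.~Yamada: On the spin-spin correlation function in the Ising square lattice and
the zero field susceptibility. Prog. Theor. Phys. \textbf{71}, 1416 (1984)
\bibitem{FZ}
P.~Fonseca and A.~Zamolodchikov: Ward identities and integrable differential
equations in the Ising field theory. arXiv:hep-th/0309228 (2003)
\bibitem{Rutkevich}
S.~B.~Rutkevich: Radiative corrections to the quark masses in the ferromagnetic
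Ising and Potts field theories. arXiv:1706.05281 (2017)
\bibitem{GPW}
F.~Gliozzi, M.~Pepe and U.-J.~Wiese: Linear broadening of the confining string in
Yang-Mills theory at low temperature. JHEP \textbf{01}, 057 (2011),
arXiv:1010.1373
\end{thebibliography}
\end{document}
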